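\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newcommand{\pr}[1]{\ensuremath{\mathbb{P}^{#1}}}
\newcommand{\fx}{\ensuremath{\Sigma_X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\ph}{\varphi}
\newcommand{\sm}{\smallsetminus}

\begin{document}

\begin{center}
{\large\em Invariant divisors in toric Fano varieties:\\
a short proof of the structure theorem}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent The smooth toric Fano surfaces are $\pr{2}$,
$\pr{1}\times\pr{1}$, $S_1$, $S_2$ and $S_3$, where $S_i$ denotes $\pr{2}$
blown up at $i$ torus-fixed points. C.~Casagrande showed that $\pr{1}$,
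$S_2$ and $S_3$ govern a large class of smooth toric Fano varieties $X$ of
any dimension. Her structure theorem \cite[theorem 2.4]{cas}, the main
result of that paper, says that \emph{the Picard number of an irreducible
invariant divisor $D\subset X$ lies between $\rho_X-3$ and $\rho_X$}. It
also says that \emph{a difference of 3 forces $X$ to be an $S_3$-bundle},
and that \emph{a difference of 2, or of 1 under a symmetry assumption,
leads to a $\pr{1}$-bundle or an $S_2$-bundle after some flips and at most
one blow-down}. We give a short proof of the complete statement
(theorem~\ref{structure}).

The proof in \cite{cas} works in the cone of curves. It relies on M.~Reid's
description of the fan around an extremal ray \cite{reid}, on a criterion
for a relation to be effective, on the extremality of classes of degree one,
and on V.~Batyrev's criterion for a divisor to be Fano \cite{bat}. The
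bundles in surfaces then come from a study of all the primitive collections
that meet the fan of the fiber. B.~Nill \cite{nill} later proved the
inequality $\rho_X-\rho_D\leq 3$ by convex geometry, for all simplicial
reflexive polytopes. The blow-downs are revisited, again with primitive
collections, in \cite[\S 3]{araujo}, and analogues for arbitrary Fano
manifolds are obtained by Mori theory in \cite{codim,crs,delta2}. We know of
no other proof of the complete toric statement.

Our proof uses none of the four results just listed, and no primitive
collection of order greater than two. Besides textbook toric geometry, it
rests on a known rule for exchanging a generator in a maximal cone, whose
proof takes one line (lemma~\ref{exchange}). There are three
simplifications. First, \emph{the inequality follows from a few exchanges},
with no division into cases (lemma~\ref{three}). Second, \emph{the flips and
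the blow-down all come from sliding one facet of a polytope}
(proposition~\ref{slide}); since every variety along the way is given by a
polytope, projectivity and extremality are immediate. Third, \emph{the
bundles in surfaces are found by counting}: it is enough that every maximal
cone has two generators in a given plane (lemma~\ref{bundle}).

Sliding a facet is a known device. It is the toric form of E.~Lerman's
symplectic cut \cite{lerman} and of the variation of quotients by
$\mathbb{C}^*$ \cite{thaddeus}. The closest work is the construction of flips
from equalized $\mathbb{C}^*$-actions by G.~Occhetta, E.~A.~Romano,
L.~E.~Sol\'a Conde and J.~A.~Wi\'sniewski \cite[\S 3]{orsw1}, and the
``pruning'' of \cite{brsu} and \cite[\S 3]{orsw2}. We borrow the idea, and
prove directly what we need. The flips that we obtain are those of
\cite{cas}.

\bigskip

\noindent{\bf Contents:}

\medskip

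\noindent 1. Preliminaries: the anticanonical polytope and toric bundles
\dotfill\pageref{prima}\\
2. Non-adjacent generators and invariant divisors\dotfill\pageref{seconda}

\medskip

\noindent References\dotfill\pageref{ultima}

\section{Preliminaries: the anticanonical polytope and toric bundles}
\label{prima}

Throughout, $X$ is a smooth toric Fano variety of dimension $n$, with fan
$\fx$ in $N_{\Q}$, and $G\subset N$ is the set of primitive generators of
the rays. The lattice dual to $N$ is $M$. A point counts as a Fano variety.
We identify a simplicial cone with its set of generators, and write
$\sigma[e\to g]$ for $(\sigma\sm\{e\})\cup\{g\}$. The orbit closure and the
affine chart of $\sigma$ are $V(\sigma)$ and $U_\sigma$.

Two distinct generators are \emph{adjacent} if they belong to a common cone
of $\fx$, and \emph{non-adjacent} otherwise. Let $\delta(x)$ be the number of
generators non-adjacent to $x$. The fan of $V(x)$ consists of the images in
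$N_{\Q}/\Q x$ of the cones containing $x$, so it has $\#G-1-\delta(x)$ rays.
The Picard number of a smooth complete toric variety is the number of rays
minus the dimension, hence
\begin{equation}\label{defect}
\rho_X-\rho_{V(x)}=\delta(x).
\end{equation}

A maximal cone $\sigma$ is a basis of $N$. Let $(e^*_\sigma)_{e\in\sigma}$ be
the dual basis and $u_\sigma=\sum_{e\in\sigma}e^*_\sigma\in M$. The Fano
condition reads
\begin{equation}\label{fano}
u_\sigma(g)=1\ \text{ for }g\in\sigma,\qquad
u_\sigma(g)\leq 0\ \text{ for }g\in G\sm\sigma.
\end{equation}
The $u_\sigma$ are the vertices of the simple polytope
\[ Q=\{u\in M_{\Q}\,|\,u(g)\leq 1\text{ for all }g\in G\}, \]
whose fan of outer normals is $\fx$. For $e\in\sigma$, let $\sigma_e$ be the
other maximal cone containing $\sigma\sm\{e\}$. The edges of $Q$ at
$u_\sigma$ lead to the vertices
\begin{equation}\label{edge}
u_{\sigma_e}=u_\sigma-d\,e^*_\sigma,\qquad\text{where }
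d=1-u_{\sigma_e}(e)\geq 1.
\end{equation}

We use the following standard facts; see \cite[\S 3.4]{fulton} and
\cite[\S 3.3 and chapter 6]{cls}.
\begin{enumerate}[(A)]
\item The normal fan of a full-dimensional rational polytope defines a
projective toric variety. On a complete toric variety, a Cartier divisor
with convex support function is ample if and only if this function is given
by distinct linear forms on distinct maximal cones.
\item The cone of curves $\NE$ of a smooth projective toric variety is
generated by the invariant curves. The class of the curve associated to the
wall between two maximal cones is the linear relation among their $n+1$
generators, with coefficient 1 on the two generators off the wall. The
coefficient of $g$ is the intersection with $V(g)$, so the sum of the
coefficients is the anticanonical degree.
\item Suppose that the cones of a fan are exactly the sums $\alpha+\beta$,
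where $\alpha$ runs over a subfan $\Sigma'$ lying in a subspace $H$, and
$\beta$ over a subfan that projects bijectively, cone by cone and on lattice
points, to a fan $\Sigma''$ in $N_{\Q}/H$. Then the projection defines a
toric bundle, with fiber given by $\Sigma'$ and base given by $\Sigma''$
\cite[theorem 3.3.19]{cls}.
\end{enumerate}

The exchange rule below goes back to O.~Debarre
\cite[\S 2.3, remark 5(2)]{debarre}; see also \cite[lemma 5.5]{nill} and
M.~{\O}bro \cite[lemmas 2.1--2.3]{obro}. For the first two parts of the
corollary, compare \cite[\S 2]{cas} and \cite[proposition 4.1]{nill}.

\begin{lemma}\label{exchange}
Let $\sigma$ be a maximal cone, $e\in\sigma$ and $g\in G$. If $u_\sigma(g)=0$
and $e^*_\sigma(g)<0$, then $e^*_\sigma(g)=-1$ and $\sigma_e=\sigma[e\to g]$.
\end{lemma}
\begin{proof}
By (\ref{fano}) and (\ref{edge}),
$1\geq u_{\sigma_e}(g)=-d\,e^*_\sigma(g)\geq 1$.
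\end{proof}

\begin{cor}\label{sum}
Let $a,b\in G$.
\begin{enumerate}[(i)]
\item If $a$ and $b$ are non-adjacent, then $a+b\in G\cup\{0\}$.
\item If $a+b\in G$, then $a$ and $b$ are non-adjacent. Every maximal cone
containing $a+b$ contains one of them, and replacing it by the other gives
again a maximal cone.
\item If $a+b\in G$, then no $u_\sigma$ vanishes on both $a$ and $b$.
\end{enumerate}
\end{cor}
\begin{proof}
Set $c=a+b$.

(i) Let $\sigma$ be a maximal cone in which the point $c$ lies. The
coordinates of $c$ in the basis $\sigma$ are non-negative integers, with sum
$u_\sigma(a)+u_\sigma(b)\leq 1$.

(ii) No cone contains both $a$ and $b$, because $u_\sigma(c)\leq 1$ for all
$\sigma$. If $c\in\sigma$, then $\{u_\sigma(a),u_\sigma(b)\}=\{0,1\}$. Say
$a\in\sigma$; then lemma~\ref{exchange} applies to $e=a$ and $g=b=c-a$.

(iii) Otherwise the coordinates of $c$ in the basis $\sigma$ have sum zero,
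so $e^*_\sigma(c)<0$ for some $e$. Then $e^*_\sigma$ is also negative on $a$
or on $b$, say on $a$. Lemma~\ref{exchange} gives
$\sigma[e\to c]=\sigma_e=\sigma[e\to a]$, which is absurd.
\end{proof}

The next lemma is a version of Batyrev's criterion
\cite[2.4.4 and 2.4.5]{bat}, read on the edges of $Q$.

\begin{lemma}\label{divisor}
The divisor $V(x)$ is Fano if and only if, for every maximal cone $\sigma$
with $u_\sigma(x)=0$, the vector $x$ has only one negative coordinate in the
basis $\sigma$.
\end{lemma}
\begin{proof}
Call $u(x)$ the \emph{height} of $u\in M_{\Q}$. For a maximal cone
$\tau\ni x$, the form $m_\tau=u_\tau-x^*_\tau$ vanishes on $x$ and is 1 on
$\tau\sm\{x\}$. These forms therefore define the support function of
$-K_{V(x)}$. By (\ref{edge}), $m_\tau$ is the point of height 0 on the edge
$[u_\tau,u_{\tau_x}]$ of $Q$. In particular $m_\tau\leq 1$ on $G$, so the
support function is convex, and by (A) $V(x)$ is Fano if and only if the
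$m_\tau$ are distinct.

The edges $[u_\tau,u_{\tau_x}]$ are distinct, and two of them can meet only at
a vertex. Thus two $m_\tau$ coincide exactly when some vertex $u_\sigma$ of
height 0 has two ascending edges (these necessarily end at height 1). By
(\ref{edge}), the ascending edges at $u_\sigma$ correspond to the
$e\in\sigma$ with $e^*_\sigma(x)<0$.
\end{proof}

\begin{lemma}\label{bundle}
Let $Y$ be a smooth complete toric variety and $H\subseteq N_{\Q}$ a subspace
of dimension $k\in\{1,2\}$. Suppose that every maximal cone of $\Sigma_Y$ has
$k$ generators in $H$.
\begin{enumerate}[(i)]
\item The cones lying in $H$ form the fan of a complete toric variety $F$,
and $Y$ is a toric $F$-bundle over a smooth toric variety $Z$. For each
$k$-dimensional cone $\alpha\subset H$, $V(\alpha)$ is a section.
\item If $k=2$ and $g\in H$ is a generator, then $V(g)$ is a toric
$\pr{1}$-bundle over $Z$, which meets each fiber $F$ in the invariant curve
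given by $g$. If $V(g)$ is Fano, so is $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Write a maximal cone as $\alpha\cup\beta$, with $\alpha\subset H$ and
$\beta\cap H=\emptyset$. When we cross the wall opposite to an element of
$\alpha$, the new generator must again lie in $H$, and $\beta$ is unchanged.
By repeating this we go all around the plane $H$, or reach both halves of the
line $H$. So the $k$-dimensional cones $\alpha'\subset H$ cover $H$, and
$\alpha'\cup\beta$ is a cone for each of them. Thus $\alpha$ and $\beta$ can be
chosen independently. The $\beta$'s project to the maximal cones of the fan
of $V(\alpha)$, and (C) applies.

(ii) The fan of $V(g)$ satisfies the hypothesis for the line $H/\Q g$, with
the same $\beta$'s; this gives the first assertion. Take a cone
$\alpha=\{g,g'\}\subset H$. Then $Z\simeq V(\alpha)$ is the divisor of $V(g)$
given by the image of $g'$. Every maximal cone of $V(g)$ contains this image
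or its opposite. So if $V(g)$ is Fano, the condition in lemma~\ref{divisor}
is empty, and $Z$ is Fano.
\end{proof}

\section{Non-adjacent generators and invariant divisors}
\label{seconda}

The birational descriptions of $X$ will be sequences of toric maps
\begin{equation}\label{seq}\tag{$\diamondsuit$}
X=X_1\stackrel{\ph_1}{\dashrightarrow}X_2\dashrightarrow\cdots
\stackrel{\ph_r}{\dashrightarrow}X_{r+1}
\stackrel{\psi}{\longrightarrow}\overline{X}.
\end{equation}
Whenever we refer to (\ref{seq}), we require that all the varieties are
smooth and projective, and that $\ph_i$ is a flip which replaces an extremal
class of anticanonical degree $1$ in $\NE(X_i)$ by an extremal class of
anticanonical degree $-1$ in $\NE(X_{i+1})$.

We begin with a pair of opposite generators $x,-x\in G$. A maximal cone
$\sigma$ is called \emph{inner} if it contains neither of them, or
equivalently if $u_\sigma(x)=0$. The following lemma takes the place of
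\cite[lemma 2.1]{cas}.

\begin{lemma}\label{type}
An inner cone $\sigma$ has unique disjoint subsets $A,B$ such that
\[ x=\sum_{b\in B}b-\sum_{a\in A}a. \]
They have the same cardinality $h\geq 1$. If $h\geq 2$, every element of $A$
is adjacent to $x$.
\end{lemma}
\begin{proof}
By lemma~\ref{exchange}, applied to $x$ and to $-x$, the coordinates of $x$ in
the basis $\sigma$ lie in $\{0,\pm1\}$. Their sum is $u_\sigma(x)=0$. The same
lemma shows that $\sigma[a\to x]$ is a cone for every $a\in A$, which gives
the last assertion.
\end{proof}

We call $(A,B)$ the \emph{type} of $\sigma$, and $h$ the \emph{size} of the
type. The cones of type $(A,B)$ are all the maximal cones containing
$A\cup B$. By corollary~\ref{sum}, the types of size 1 are exactly the pairs
$(\{y\},\{x+y\})$, where $y\neq -x$ is non-adjacent to $x$.

\medskip

\noindent\textbf{Sliding a facet.}
Assume moreover that $\delta(x)\leq 2$. If $\delta(x)=2$, let $y$ be the
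generator other than $-x$ which is non-adjacent to $x$. Call a maximal cone
of $\fx$ \emph{upper} if it contains $x$ or, when $\delta(x)=2$, if it contains
both $y$ and $x+y$.

\begin{prop}\label{slide}
In this setting there is a sequence (\ref{seq}) with the following
properties.
\begin{enumerate}[(i)]
\item $\overline{X}$ is a toric $\pr{1}$-bundle over $V(x)$. The exceptional
loci of all the maps are disjoint from $V(x)$, whose image in $\overline{X}$
is a section.
\item $\psi$ is an isomorphism if $\delta(x)=1$, and the blow-up of
$V(\{-x,x+y\})$ if $\delta(x)=2$.
\item $V(x)$ is Fano if and only if $r=0$.
\item The flips do not modify the charts of the upper cones. Every maximal
cone of $X_{r+1}$ has the form $\sigma$ or $\sigma[e\to -x]$, with $\sigma$
upper.
\end{enumerate}
\end{prop}
\begin{proof}
Let $r$ be the number of types of size at least 2. We will get one flip for
each of them, so (iii) is lemma~\ref{divisor}.

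\smallskip

\noindent\emph{Step 1: separating the types.}
Since $Q$ is simple, for $\omega\colon G\to\Q$ close to the constant 1 the
polytope
\[ P=\{u\in M_{\Q}\,|\,u(g)\leq\omega(g)\text{ for all }g\in G\} \]
still has normal fan $\fx$. Let $p_\sigma$ be its vertices, and again call
$u(x)$ the height of $u$. The top and bottom faces of $P$ are the facets with
normals $x$ and $-x$. If $\sigma$ is inner of type $(A,B)$, then $p_\sigma$ lies
strictly between them, at height
\[ c(A,B)=\sum_{b\in B}\omega(b)-\sum_{a\in A}\omega(a). \]
We call these numbers \emph{critical heights}.

We choose $\omega$ so that distinct types have distinct heights, and the type
of size 1, if there is one, is the highest. For the second condition, start
from the constant 1 and slightly decrease $\omega(y)$. The type of size 1 gets
positive height, and no other type does, because $y\notin A$ by
lemma~\ref{type}. A small generic perturbation then gives the first
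condition, since the $c(A,B)$ are distinct linear forms in $\omega$.

\smallskip

\noindent\emph{Step 2: raising the bottom facet.}
For rational $t$ strictly between the bottom and top heights, let $\Sigma_t$
be the normal fan of
\[ P_t=\{u\in P\,|\,u(x)\geq t\}. \]
By (A), it defines a projective variety. If $t$ is not critical, the vertices
of $P_t$ are the vertices of $P$ above height $t$ and the points where an edge
of $P$ crosses height $t$. So the maximal cones of $\Sigma_t$ are
\begin{equation}\label{cones}
\begin{array}{ll}
\sigma, & \text{for $p_\sigma$ above $t$;}\\[2pt]
\sigma[e\to -x], & \text{for $p_\sigma$ and $p_{\sigma_e}$ on opposite sides
of $t$.}
\end{array}
\end{equation}
Below all critical heights, this is $\fx$. Above all of them, the maximal
cones are $\sigma$ and $\sigma[x\to -x]$ for $\sigma\ni x$. By
lemma~\ref{bundle} with $H=\Q x$, this last fan defines a toric
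$\pr{1}$-bundle $\overline{X}$ with section $V(x)$.

\smallskip

\noindent\emph{Step 3: crossing a critical height.}
Let $c=c(A,B)$, with $(A,B)$ of size $h$. Let $X^-$, $Y$, $X^+$ be the
varieties of $\Sigma_{c-\varepsilon}$, $\Sigma_c$, $\Sigma_{c+\varepsilon}$,
for small $\varepsilon>0$. The vertices of $P$ at height $c$ are the
$p_\sigma$ with $\sigma\supseteq A\cup B$. The edge leaving such a vertex in
the direction $-e^*_\sigma$ descends if $e\in B$, ascends if $e\in A$, and is
horizontal otherwise. Set $\widehat\sigma=\sigma\cup\{-x\}$ and
$\widehat B=B\cup\{-x\}$. By (\ref{cones}), the only change from $X^-$ to
$X^+$ is that, for each of these $\sigma$,
\[
\text{the cones }\ \widehat\sigma\sm\{b\},\ b\in\widehat B,\quad
\text{are replaced by the cones }\ \widehat\sigma\sm\{a\},\ a\in A.
\]
The elements of $\widehat\sigma$ satisfy the single relation
\[ \gamma\colon\quad \sum_{b\in\widehat B}b-\sum_{a\in A}a=0, \]
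of degree $(h+1)-h=1$. Its coefficients are $\pm1$, so all these cones are
bases of $N$. By induction, $X^-$ and $X^+$ are smooth.

The maximal cones of $\Sigma_c$ are the unchanged ones and the normal cones of
$P_c$ at the $p_\sigma$ above, which are spanned by the sets
$\widehat\sigma$. We thus have birational morphisms $f^\pm\colon X^\pm\to Y$,
which are isomorphisms over the charts of the unchanged cones. An invariant
curve is contracted exactly when its wall separates two cones coming from the
same $\widehat\sigma$. By (B), its class is $\gamma$ in $X^-$ and $-\gamma$ in
$X^+$.

Suppose $h\geq 2$. There are contracted curves on both sides. The pull-back of
an ample divisor of $Y$ is nef and vanishes only on contracted curves, so by
(B) $\gamma$ and $-\gamma$ span extremal rays, with contractions $f^-$ and
$f^+$. A curve contracted by $f^-$ is negative on $V(a)$ for all $a\in A$, so
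it lies in $V(A)$, of codimension $h$. Likewise, a curve contracted by $f^+$
lies in $V(\widehat B)$, of codimension $h+1$. Both contractions are
therefore small, and $X^-\dashrightarrow X^+$ is a flip as required in
(\ref{seq}).

Suppose $h=1$. Then $\gamma$ reads $(-x)+(x+y)=y$, so $X^+=Y$. The two cones
of $X^-$ coming from $\widehat\sigma$ form the star-subdivision of
$\widehat\sigma\sm\{y\}$ at $y$. No unchanged cone contains both $-x$ and
$x+y$, because their sum is a generator for $X^-$. Hence $f^-$ is the blow-up
of $V(\{-x,x+y\})$.

\smallskip

As $t$ increases, we meet first the $r$ flips and then, if $\delta(x)=2$, the
blow-down. This gives (\ref{seq}) and (ii). A chart $U_\sigma$ is not modified
as long as $p_\sigma$ stays above $t$, and the charts with $\sigma\ni x$ cover
$V(x)$; this gives (i). Just after the last flip (or from the start, if
$r=0$), the vertices above $t$ are those of the upper cones, and (iv) follows
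from (\ref{cones}).
\end{proof}

\noindent\emph{An example in dimension 4:} the Del Pezzo variety $V^4$ has
generators $\pm e_0,\ldots,\pm e_4$ with $e_0+\cdots+e_4=0$, and maximal cones
$\{e_i,e_j,-e_k,-e_l\}$ with distinct indices. For $x=e_0$ there are six
inner cones, each with its own type $(\{e_i,e_j\},\{-e_k,-e_l\})$. In $Q$ their
vertices all have height 0. Step 1 separates them, and we find the six flips
recorded in \cite[table 2]{cas}.

\medskip

We now drop the assumptions on $x$. The statement of the next lemma is that of
\cite[lemma 2.3]{cas}; see \cite[lemma 5.11]{nill} for a version in the
singular case.

\begin{lemma}\label{three}
Let $y,w$ be two distinct generators, both non-adjacent to $x$ and different
from $-x$. Then $x+y+w=0$.
\end{lemma}
\begin{proof}
We use only parts (i) and (ii) of corollary~\ref{sum}. We have $z=x+y\in G$.
A maximal cone containing $z$ contains $x$ or $y$, and $y$ can be replaced by
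$x$. Therefore:
\begin{quote}
$(*)$\quad if a generator $g\neq y$ lies in a cone with $z$, then some maximal
cone contains $g$, $z$ and $x$.
\end{quote}
In particular $w$ lies in no cone with $z$, so $s=z+w\in G\cup\{0\}$. Suppose
$s\in G$. Then $s$ is adjacent to $z$, and $s\neq y$ because $w\neq -x$. By
$(*)$, some maximal cone contains $s$, $z$ and $x$. As $s=z+w$, we can replace
$z$ by $w$ in it. The resulting cone contains $x$ and $w$, a contradiction.
\end{proof}

We can now state and prove the structure theorem.

\begin{teo}[Casagrande \cite{cas}]\label{structure}
Let $X$ be a smooth toric Fano variety and $D=V(x)$ an irreducible invariant
divisor. Then $0\leq\rho_X-\rho_D\leq 3$.

\medskip

\noindent\textbf{\ref{structure}.1. If $\rho_X-\rho_D=1$ and $-x\in G$,}
there is a sequence (\ref{seq}) in which $\psi$ is an isomorphism and
$\overline{X}$ is a toric $\pr{1}$-bundle over a smooth toric variety
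$W\simeq D$. The divisor $D$ does not meet the exceptional loci of the flips,
and becomes a section of the bundle. It is Fano exactly when $r=0$.

\medskip

\noindent\textbf{\ref{structure}.2. If $\rho_X-\rho_D=2$,}
there is a sequence (\ref{seq}) of one of the following two kinds.

\smallskip

\noindent\ref{structure}.2a. The map $\psi$ is an isomorphism, and
$\overline{X}$ is a toric $S_2$-bundle over a smooth toric Fano variety $Z$.
Some irreducible invariant Fano divisor $D'\subset X$, with
$\rho_{D'}=\rho_D$, does not meet the exceptional loci of the flips. Its
image in $\overline{X}$ is a toric $\pr{1}$-bundle over $Z$, which cuts on
every fiber $S_2$ the proper transform of the line joining the two blown-up
points.

\smallskip

\noindent\ref{structure}.2b. The map $\psi$ is a smooth equivariant blow-up
with center of codimension 2, and $\overline{X}$ is a toric $\pr{1}$-bundle
over a smooth toric variety $W\simeq D$. The divisor $D$ does not meet the
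exceptional loci of the flips and of $\psi$, and becomes a section of the
bundle. It is Fano exactly when $r=0$.

\medskip

\noindent\textbf{\ref{structure}.3. If $\rho_X-\rho_D=3$,}
then $X$ is a toric $S_3$-bundle over a smooth toric Fano variety $Z$. The
six exceptional curves of every fiber are cut by six invariant divisors, one
of which is $D$. Each of these divisors is Fano, has Picard number
$\rho_X-3$, and is a toric $\pr{1}$-bundle over $Z$.
\end{teo}

\begin{proof}
By lemma~\ref{three}, at most two generators other than $-x$ are non-adjacent
to $x$: if $y$ is one of them, any other equals $-x-y$. So
$0\leq\delta(x)\leq 3$, which by (\ref{defect}) is the first assertion.

If $-x\in G$ and $\delta(x)\leq 2$, proposition~\ref{slide} gives
\ref{structure}.1 or \ref{structure}.2b.

In the remaining cases of the statement, two generators $y,w\neq -x$ are
non-adjacent to $x$. By corollary~\ref{sum}(i) and lemma~\ref{three},
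$a=x+y=-w$ and $b=x+w=-y$ are generators. Thus
\begin{equation}\label{pentagon}\tag{$\clubsuit$}
x=a+b,\qquad \pm a,\pm b\in G.
\end{equation}
Since $\{a,x\}$ is a cone, $a$ and $b$ span a plane $H$ and form a basis of
$N\cap H$. By (\ref{fano}) and corollary~\ref{sum}(iii), for every maximal cone
$\sigma$ we have
\begin{equation}\label{values}
u_\sigma(a),u_\sigma(b)\in\{0,\pm1\},\qquad
(u_\sigma(a),u_\sigma(b))\neq(0,0).
\end{equation}

\noindent\emph{Claim:} whenever (\ref{pentagon}) holds, $V(x)$ is Fano.

\noindent\emph{Proof of the claim.} If $u_\sigma(x)=0$, then
$(u_\sigma(a),u_\sigma(b))=\pm(1,-1)$ by (\ref{values}). So $\sigma$ contains
$a$ and $-b$, or $b$ and $-a$. In the basis $\sigma$ we have $x=a-(-b)$ or
$x=b-(-a)$, and lemma~\ref{divisor} applies.

\medskip

\noindent\emph{Case $\delta(x)=2$, $-x\notin G$.}
The generators $-a$ and $b$ are non-adjacent to $a$. By lemma~\ref{three}, a
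third one would be $-a-b=-x$. So $\delta(a)=2$, and we can apply
proposition~\ref{slide} with $a,b$ in place of $x,y$. We keep only the flips,
and set $\overline{X}=X_{r+1}$.

An upper cone contains $a$, or both $b$ and $x$. If $a\in\sigma$, then
$u_\sigma(b)$ is $0$ or $-1$, so $\sigma$ also contains $x$ or $-b$. Hence every
upper cone contains two of the five vectors $x,\pm a,\pm b$. Replacing one
generator of a cone by $-a$ cannot decrease this number, so by
proposition~\ref{slide}(iv) the same holds for every maximal cone of
$\overline{X}$.

By lemma~\ref{bundle}, $\overline{X}$ is a toric bundle over a smooth toric
variety $Z$. The generators of the fiber are these five vectors: flips remove
no generator, and no cone has room for a third one in $H$. So the fiber is the
plane $\pr{2}$ with generators $x,-a,-b$, blown up at the two fixed points of
the line given by $x$, according to $a=x+(-b)$ and $b=x+(-a)$.

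Every maximal cone containing $x$ contains $a$ or $b$, so it is upper.
Therefore $D$ does not meet the exceptional loci of the flips. By the claim
$D$ is Fano, and lemma~\ref{bundle}(ii) gives the rest of \ref{structure}.2a,
with $D'=D$.

\medskip

\noindent\emph{Case $\delta(x)=3$.}
Now $-x\in G$. The values of any $u_\sigma$ on $a$, $b$, $-x$ lie in
$\{0,\pm1\}$, have sum zero, and by (\ref{values}) are not all zero. So they
are $1,-1,0$ in some order, and $\sigma$ contains two of the six vectors
$\pm a,\pm b,\pm x$. By lemma~\ref{bundle}, $X$ is a toric bundle over a smooth
toric variety $Z$, and the fiber has these six generators; that is, it is
$S_3$.

Each vertex $g$ of this hexagon is the sum of its two neighbors $a',b'$, so it
satisfies (\ref{pentagon}), and $V(g)$ is Fano by the claim. The generators
$-g,-a',-b'$ are non-adjacent to $g$, so $\rho_{V(g)}=\rho_X-3$.
Lemma~\ref{bundle}(ii) gives the rest of \ref{structure}.3.
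\end{proof}

\noindent\emph{Remark:} the alternatives \ref{structure}.2a and
\ref{structure}.2b can hold together. Let $\delta(x)=2$, with $-x$ and $y$
non-adjacent to $x$, and set $z=x+y$. We have shown that \ref{structure}.2b
always holds here. If $-y\in G$ or $-z\in G$, the proof in \cite{cas} gives
\ref{structure}.2a instead, and this also follows from the above. Indeed $-y$
and $-z$ cannot both be generators, since $x+(-z)=-y$ would give
$\delta(x)=3$. Set $x'=z=x+y$ if $-y\in G$, and $x'=y=z+(-x)$ if $-z\in G$.
Then $x'$ satisfies (\ref{pentagon}) and $-x'\notin G$. So $\delta(x')=2$, and
\ref{structure}.2a holds with $D'=V(x')$.

\end{document}
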